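\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bp}{\overline{\partial}}

\begin{document}

\title[Imaginary Root Spaces and Free Lie Algebras]
{Imaginary Root Spaces of Generalized Kac-Moody Algebras and Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B67, 17B01, 17B56, 16G20}
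\keywords{generalized Kac-Moody algebras, root multiplicities, free Lie algebras, Lie algebra homology, Kac polynomials}

\begin{abstract}
Let $\g$ be a symmetrizable generalized Kac-Moody algebra, and let $\alpha,\beta$ be linearly independent positive roots such that $(\alpha|\alpha)$, $(\beta|\beta)$ and $(\alpha|\beta)$ are negative. We prove that the subalgebra generated by $\g_\alpha$ and $\g_\beta$ is the free Lie algebra on the whole space $\g_\alpha\oplus\g_\beta$, unless $\alpha$ and $\beta$ are in an explicit exceptional position. This position does not occur in symmetric type, and the conclusion can fail there. It follows that the bracket $\g_\alpha\otimes\g_\beta\to\g_{\alpha+\beta}$ is injective, so that $\dim\g_{\alpha+\beta}\ge\dim\g_\alpha\cdot\dim\g_\beta$. The same inequality holds coefficientwise for the Kac polynomials of any finite quiver. The proof combines a vanishing theorem for Lie algebra homology with a wall-crossing argument.
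\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Bor88}, Borcherds enlarged the class of Kac-Moody algebras by allowing simple roots of nonpositive norm. The resulting {\it generalized Kac-Moody algebras} include the Monster Lie algebra \cite{Bor92} and the BPS Lie algebras of quivers \cite{DHS23}. Kang, Oh and Park \cite{KOP12} attached Khovanov-Lauda-Rouquier algebras to them. When no simple root is isotropic, they identified the irreducible graded modules with the elements of the crystal $B(\infty)$. These modules are therefore counted by $\prod_{\gamma>0}(1-e^{\gamma})^{-m(\gamma)}$, where $m(\gamma)=\dim\g_\gamma$ is the {\it root multiplicity}.

To understand the imaginary root spaces, and the brackets between them, is a basic problem of the subject. There are exact formulas for $m(\gamma)$ (see, for example, \cite{BM79, Kang94}), but they are alternating sums and are ill suited to comparing different roots. On the structural side, the root spaces along a single ray of negative norm span a free Lie algebra \cite[Corollary 11.12]{Kac90}. Jurisich \cite{Jur98} found large free subalgebras arising from imaginary {\it simple} roots. For two arbitrary roots $\alpha\neq\beta$ of a symmetrizable Kac-Moody algebra with $(\alpha|\beta)<0$, Marquis \cite{Mar21} proved that $[x,y]\ne0$ for all nonzero $x\in\g_\alpha$ and $y\in\g_\beta$. This extended a monotonicity result of Kang and Melville \cite{KM95}, and it leads to the additive bound $m(\alpha+\beta)\ge m(\alpha)+m(\beta)-1$ of \cite{CCMTZ24}.

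Our aim is to determine completely the subalgebra generated by two root spaces of negative norm. Let $\alpha,\beta$ be linearly independent positive roots of a symmetrizable generalized Kac-Moody algebra with
$$(\alpha|\alpha)<0,\qquad(\beta|\beta)<0,\qquad(\alpha|\beta)<0.$$
We show that, unless the pair is {\it exceptional} (Definition \ref{Def:exc}),
\begin{center}
{\it the space $\g_\alpha\oplus\g_\beta$ freely generates a free Lie algebra}
\end{center}
(Theorem \ref{Thm:main}). Thus the two root spaces generate the same algebra as they would if all their basis vectors were Chevalley generators. In particular, the bracket is injective on all of $\g_\alpha\otimes\g_\beta$, and the additive bound improves to
$$m(\alpha+\beta)\ \ge\ m(\alpha)\,m(\beta)$$
(Corollary \ref{Cor:mult}). We also obtain this inequality, coefficient by coefficient, for Kac polynomials (Corollary \ref{Cor:Kac}).

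An exceptional pair requires two real simple roots whose norms have ratio $3/2$ or $5$. Hence there is none in symmetric type. For $E_{10}$, for instance, the theorem applies to any two nonproportional positive roots of negative norm. The inequality can fail for exceptional pairs, for proportional roots and for isotropic roots (Example \ref{Exa:sharp}). Our method does not treat three or more root spaces, and it does not compute the multiplicities themselves.

If $\alpha-\beta$ is not a root, then the theorem follows from Borcherds' characterization of generalized Kac-Moody algebras. The serious case occurs when $\alpha-\beta$ is a root and the lattice $\Z\alpha+\Z\beta$ contains real roots. One must then show that the Serre relations have no consequence inside the subalgebra in question. For this we use the largest quotient $N(c)$ of $U(\n)$ whose nonzero degrees lie in the region where a Casimir function $c$ is positive. We prove that $N(c)$ has no $\n$-homology in this region (Theorem \ref{Thm:vanishing}). We then move the conic $c=0$ across the lattice. Each time it passes a lattice point, the vanishing theorem shows that the new part of $N(c)$ is a tensor product, exactly as it is for a free algebra.

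Several of the ideas have earlier sources. The Laplacian identity in Lemma \ref{Lem:Laplace} is that of Kostant \cite{Kos61}, extended to Kac-Moody algebras by Kumar \cite{Kum84}. Truncating modules over a Borel subalgebra by the length of weights goes back to van der Kallen \cite{vdK89}; see \cite{FKMO23} for Iwahori algebras. Those papers contain vanishing theorems of the same kind in finite and affine type. The signs in our proof of Theorem \ref{Thm:vanishing} are suggested by the relation between Hodge filtrations and invariant forms \cite{SV11}. The motion of the conic is modelled on the attractor flow \cite{Den00}. No result on Hodge theory or attractor flows is used.

We proceed in four steps. Section 1 fixes the notation and recalls how a sublattice gives a new generalized Kac-Moody algebra. In Section 2, we prove the vanishing theorem and deduce the wall-crossing isomorphism. In Section 3, we reduce the problem to a lattice of rank two and determine the signs of certain Casimir functions. In Section 4, we prove the main theorem and give its applications.

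\vskip 2em

\section{Generalized Kac-Moody algebras}

We work over $\R$. Our results carry over to $\mathbb{C}$ by extension of scalars. Let $I$ be a countable set and let $B=(b_{ij})_{i,j\in I}$ be a real symmetric matrix such that
\begin{equation}\label{Eq:matrix}
b_{ij}\le0\ \text{ if } i\ne j,\qquad 2b_{ij}/b_{ii}\in\Z\ \text{ if } b_{ii}>0.
\end{equation}
For a Borcherds-Cartan matrix $A$ with symmetrizer $D$ as in \cite{KOP12}, one takes $B=DA$. Let $Q=\bigoplus_{i\in I}\Z\alpha_i$, with the form $(\alpha_i|\alpha_j)=b_{ij}$.

\begin{Def}
The {\it generalized Kac-Moody algebra} $\g=\g(B)$ is the $Q$-graded Lie algebra with generators $e_i,f_i,h_i$ $(i\in I)$ of degrees $\alpha_i,-\alpha_i,0$ and relations
\begin{enumerate}
\item $[h_i,h_j]=0$, \ $[h_i,e_j]=b_{ij}e_j$, \ $[h_i,f_j]=-b_{ij}f_j$, \ $[e_i,f_j]=\delta_{ij}h_i$,
\item $(\ad e_i)^{1-2b_{ij}/b_{ii}}e_j=(\ad f_i)^{1-2b_{ij}/b_{ii}}f_j=0$ \ if $b_{ii}>0$ and $i\ne j$,
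\item $[e_i,e_j]=[f_i,f_j]=0$ \ if $b_{ij}=0$.
\end{enumerate}
\end{Def}

Let $x\mapsto x^*$ be the anti-involution which exchanges $e_i$ with $f_i$ and fixes $h_i$. For $\gamma=\sum k_i\alpha_i$, put $h_\gamma=\sum k_ih_i$. We shall use the following standard facts (\cite{Bor88}, \cite[\S11.13]{Kac90}).
\begin{enumerate}
\item[(G1)] We have $\g=\n^*\oplus\h\oplus\n$, where $\n$ is generated by the $e_i$, and the $h_i$ form a basis of $\h$. We write $x=x_-+x_0+x_+$ accordingly.
\item[(G2)] There is a symmetric bilinear form $\la\ ,\ \ra$ on $\g$, {\it positive definite on $\n$}, for which distinct degrees are orthogonal, $\la e_i,e_i\ra=1$, and $\la[x,y],z\ra=\la y,[x^*,z]\ra$. If $x,y\in\n$ both have degree $\gamma\in Q$, then $[x,y^*]=\la x,y\ra h_\gamma$.
\item[(G3)] If $b_{ii}>0$, then the reflection $r_i$ in $\alpha_i$ is induced by an automorphism of $\g$ and permutes the positive roots other than $\alpha_i$. Every root of positive norm is conjugate to a simple root under these reflections.
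\end{enumerate}

It will be necessary to allow gradings coarser than $Q$.

\begin{Def}
Let $\Gamma$ be a free abelian group with a real symmetric bilinear form $(\ |\ )$ and a homomorphism $\hgt:\Gamma\to\Z$. We say that $\g$ is {\it $\Gamma$-graded} if we are given a homomorphism $Q\to\Gamma$ preserving the forms, such that the image of each $\alpha_i$ has positive height and only finitely many $i$ give any one height.
\end{Def}

One can always take $\Gamma=Q$, with a suitable height. From now on $\g$ is $\Gamma$-graded, we keep the notation $\alpha_i$ for the images in $\Gamma$, and subscripts refer to $\Gamma$-degrees. A {\it root} is an element $\gamma\in\Gamma\setminus\{0\}$ with $m(\gamma):=\dim\g_\gamma\ne0$. It is {\it positive} if $\hgt\gamma>0$ and {\it real} if $(\gamma|\gamma)>0$. Let $\Gamma^+$ be the monoid generated by the $\alpha_i$, and write $\ep\le\gamma$ if $\gamma-\ep\in\Gamma^+$. The set
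$$\Gamma(\gamma)=\{\ep\in\Gamma\mid 0<\ep<\gamma\}$$
is finite, and the graded components of $U:=U(\n)$ are finite-dimensional.

The next proposition is a form of Borcherds' characterization theorem \cite{Bor88}.

\begin{Prop}\label{Prop:sublattice}
Let $\Lambda$ be a subgroup of $\Gamma$. Then the graded Lie algebra $\n_\Lambda=\bigoplus_{\gamma\in\Lambda}\n_\gamma$ is isomorphic to the positive part of a $\Lambda$-graded generalized Kac-Moody algebra.
\end{Prop}
\begin{proof}
Choose an orthonormal basis $\{x_j\}$ of the orthogonal complement of $[\n_\Lambda,\n_\Lambda]$ in $\n_\Lambda$, with $x_j$ homogeneous of degree $\gamma_j\in Q$. The $x_j$ generate $\n_\Lambda$. For $z\in\n_\Lambda$, we have $\la[x_k^*,x_j],z\ra=\la x_j,[x_k,z]\ra=0$. Hence $[x_k^*,x_j]_+=0$ for all $j,k$. Applying $*$ and (G2), we get $[x_j,x_k^*]=\delta_{jk}h_{\gamma_j}$. It follows that $\|[x_j,x_k]\|^2=-(\gamma_j|\gamma_k)$ for $j\ne k$. Together with (G3), this shows that $B'=((\gamma_j|\gamma_k))$ satisfies \eqref{Eq:matrix}.

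The elements $x_j,x_j^*,h_{\gamma_j}$ satisfy the relations (1) for $B'$. These relations and the identity $\la[x,y],z\ra=\la y,[x^*,z]\ra$ determine all inner products of Lie monomials in the $x_j$, by induction on the length. So these inner products are the same as in $\g(B')$. Since both forms are positive definite, $e_j\mapsto x_j$ defines the required isomorphism.
\end{proof}

\vskip 2em

\section{A vanishing theorem}

\subsection{The Laplace operator}\

We call $c:\Gamma\to\R$ a {\it Casimir function} if $\gamma\mapsto c(\gamma)+\frac12(\gamma|\gamma)$ is additive. If $c(\delta)=0$, then $c^\delta(\ep):=c(\delta+\ep)$ and $\ep\mapsto c(\delta-\ep)$ are again Casimir functions.

Fix such a function $c$. Let $M=Uv_0$ be the lowest weight Verma module with $f_iv_0=0$ and $h_iv_0=-c(\alpha_i)v_0$. We identify $M$ with $U$ as a graded $\n$-module. It carries a symmetric bilinear form with $\la v_0,v_0\ra=1$ and $\la xm,m'\ra=\la m,x^*m'\ra$, for which distinct degrees are orthogonal. This form is in general indefinite. With (G2), it induces a form on
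$$C=\textstyle\bigwedge\n\otimes M.$$

For $x\in\n$, let $\lambda(x)$ be the exterior multiplication by $x$ and let $\iota(x)$ be the contraction with $\la x,\cdot\ra$. Let $\theta$ denote the action of $\h\oplus\n$ on $C$. The Chevalley-Eilenberg differential $\partial$ is determined by
\begin{equation}\label{Eq:Cartan}
\partial M=0,\qquad\partial\lambda(x)+\lambda(x)\partial=\theta(x).
\end{equation}
If $\{y_a\}$ is a homogeneous orthonormal basis of $\n$, then
\begin{equation}\label{Eq:boundary}
\partial=\partial_\n\otimes1+\sum_a\iota(y_a)\otimes y_a,
\end{equation}
where $\partial_\n$ is the differential for trivial coefficients.

For $z\in\n$ and $m\in M$, define $dz\in\bigwedge^2\n$ and $dm\in\n\otimes M$ by
$$\iota(x)\,dz=[x^*,z]_+,\qquad\iota(x)\,dm=x^*m\qquad(x\in\n).$$
Extend $d$ to $\bigwedge\n$ and to $C$ as an odd derivation. Then $\iota(x)d+d\iota(x)$ is adjoint to $\theta(x)$. By \eqref{Eq:Cartan} and induction on the exterior degree, $d$ is adjoint to $\partial$. We include a proof of Kostant's identity in the present generality.

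\begin{Lem}\label{Lem:Laplace}
The operator $\square=\partial d+d\partial$ acts on $C_\gamma$ by the scalar $c(\gamma)$. Hence
\begin{equation}\label{Eq:Laplace}
c(\gamma)\la u,u\ra=\la du,du\ra+\la\partial u,\partial u\ra\qquad(u\in C_\gamma).
\end{equation}
\end{Lem}
\begin{proof}
We first show that
\begin{equation}\label{Eq:commutator}
[d,\theta(e_i)]=-\lambda(e_i)\theta(h_i).
\end{equation}
Both sides are odd derivations, so it is enough to compare them on $M$ and on $\n$. We use $[\iota(x),\theta(e_i)]=\iota([f_i,x]_+)$ and $([f_i,x]_+)^*=[x^*,e_i]_-$. For $m\in M$, we get
$$\iota(x)[d,\theta(e_i)]m=[x^*,e_i]m-[x^*,e_i]_-m=-\la x,e_i\ra h_im.$$
For $z\in\n$ of degree $\delta\in Q$, the Jacobi identity gives
\begin{align*}
\iota(x)[d,\theta(e_i)]z&=[x^*,[e_i,z]]_+-[e_i,[x^*,z]_+]-[[x^*,e_i]_-,z]_+\\
&=[[x^*,e_i]_0,z]+[e_i,[x^*,z]_0]
=-(\alpha_i|\delta)\big(\la x,e_i\ra z-\la x,z\ra e_i\big).
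\end{align*}
This proves \eqref{Eq:commutator}.

Since $de_i=0$, the equation \eqref{Eq:Cartan} yields $[\square,\lambda(e_i)]=[d,\theta(e_i)]$. On $C_\gamma$, the operator $-\theta(h_i)$ is the scalar $c(\gamma+\alpha_i)-c(\gamma)$. Hence the operator $E$ which equals $\square-c(\gamma)$ on $C_\gamma$ commutes with each $\lambda(e_i)$. It also commutes with $\partial$, and therefore with each $\theta(e_i)$. As $[\theta(x),\lambda(y)]=\lambda([x,y])$, it commutes with $\theta(x)$ and $\lambda(x)$ for all $x\in\n$. These operators generate $C$ from $v_0$, and $Ev_0=0$. Thus $E=0$.
\end{proof}

\subsection{The modules $N(c)$}\

For a Casimir function $c$, define a graded left ideal of $U$ and a graded $\n$-module by
$$J(c)=\sum_{\ep>0,\ c(\ep)\le0}U\,U_\ep,\qquad N(c)=U/J(c).$$

\begin{Thm}\label{Thm:vanishing}
If $c(\gamma_0)>0$, then $H_k(\n,N(c))_{\gamma_0}=0$ for all $k\ge0$.
\end{Thm}
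\begin{proof}
Write $J=J(c)$. The case $k=0$ is clear. So is the case $k=1$, since $H_1(\n,N(c))=J/\n J$. Only the degrees $\gamma$ with $0\le\gamma\le\gamma_0$ matter. Subtracting a small positive multiple of $\hgt$ from $c$ does not change $J$ in these degrees. So we may assume that $c(\gamma)\ne0$ for $0<\gamma\le\gamma_0$.

Regard $J$ as a subspace of $M$ and let $P=J^\perp$. Since $J$ is stable under $\n$, the space $P$ is stable under $\n^*$. We prove the following statements for $0\le\gamma\le\gamma_0$, by induction on $\hgt\gamma$.
\begin{enumerate}
\item[(a)] $M_\gamma=P_\gamma\oplus J_\gamma$, and the form is positive definite on $P_\gamma$.
\item[(b)] If $\pr$ is the projection onto $J$ along $P$, then $\la\pr\partial u,\pr\partial u\ra\le0$ for all $u\in(\n\otimes P)_\gamma$.
\end{enumerate}
Both are trivial for $\gamma=0$, so let $\gamma>0$.

For $k\ge1$, put $K_k=(\bigwedge^k\n\otimes P)_\gamma$. These spaces involve only lower degrees of $P$, so the form is positive definite on them. We have $dP_\gamma\subset K_1$ and $dK_k\subset K_{k+1}$. For $u\in K_k$ with $k\ge2$, write
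$$\partial u=\bp u+\pr\partial u,\qquad\bp u\in K_{k-1}.$$
Then $(K_k,\bp)_{k\ge1}$ is identified with the part of degree $\gamma$ of the complex $(\bigwedge^k\n\otimes N(c))_{k\ge1}$. The adjoint of $\bp$ is $d$. In particular, $d^2=0$ on $K_1$.

Let $\{\omega\}$ be a homogeneous orthonormal basis of $\bigwedge^{k-1}\n$. By \eqref{Eq:boundary}, we can write $\pr\partial u=\sum_\omega\omega\otimes\pr\partial u_\omega$ with $u_\omega\in(\n\otimes P)_{\gamma-\deg\omega}$. By (b) in lower degrees, $\la\pr\partial u,\pr\partial u\ra\le0$. Thus \eqref{Eq:Laplace} gives
\begin{equation}\label{Eq:estimate}
c(\gamma)\|u\|^2\le\|du\|^2+\|\bp u\|^2\qquad(u\in K_k,\ k\ge2).
\end{equation}
Moreover, if $0\ne m\in P_\gamma$, then $\partial dm=c(\gamma)m\ne0$, and so
\begin{equation}\label{Eq:degree0}
c(\gamma)\la m,m\ra=\|dm\|^2>0.
\end{equation}

Suppose that $c(\gamma)<0$. Then $J_\gamma=M_\gamma$, so the form vanishes on $P_\gamma$, and $P_\gamma=0$ by \eqref{Eq:degree0}. For $u\in K_1$, we have $\la\partial u,\partial u\ra=c(\gamma)\|u\|^2-\|du\|^2\le0$. Hence (a) and (b) hold.

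Suppose that $c(\gamma)>0$. By \eqref{Eq:degree0}, the form is positive definite on $P_\gamma$, so $P_\gamma\cap J_\gamma=0$. As $\dim P_\gamma+\dim J_\gamma\ge\dim M_\gamma$, we obtain (a). To prove (b), note that $J_\gamma=(\n J)_\gamma$, and use the orthogonal decomposition
$$K_1=Z\oplus\bp K_2,\qquad Z=K_1\cap\ker d.$$
If $z\in Z$, then $d\partial z=c(\gamma)z$ is orthogonal to $\n\otimes J$. Hence $\partial z$ is orthogonal to $\n J$, and $\pr\partial z=0$. If $u=\bp w$, then $\partial u=-\partial\pr\partial w$ lies in $J$. Therefore
$$\la\pr\partial(z+u),\pr\partial(z+u)\ra=\la\partial u,\partial u\ra=c(\gamma)\|u\|^2-\la\bp du,u\ra.$$
It remains to show that each eigenvalue $t$ of the positive definite self-adjoint operator $\bp d$ on $\bp K_2$ satisfies $t\ge c(\gamma)$. If $u$ is a unit eigenvector, then \eqref{Eq:estimate} applied to $du\in K_2$ reads $c(\gamma)t\le t^2$. This proves (b) and completes the induction.

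Now take $\gamma=\gamma_0$ and $k\ge2$. Every class in $H_k(\n,N(c))_{\gamma_0}$ is represented by some $u\in K_k$ with $\bp u=0$ and $du=0$. By \eqref{Eq:estimate}, $u=0$.
\end{proof}

\subsection{Crossing a wall}\

For $\gamma>0$, set
\begin{equation}\label{Eq:Uc}
U_\gamma(c)=U_\gamma\Big/\sum_{\ep\in\Gamma(\gamma),\ c(\ep)\le0}U_{\gamma-\ep}\,U_\ep.
\end{equation}
This space depends only on the subset of $\Gamma(\gamma)$ where $c$ is positive. It equals $N(c)_\gamma$ if $c(\gamma)>0$.

\begin{Prop}\label{Prop:wall}
Let $\delta\in\Gamma(\gamma)$, and suppose that $c(\delta)=0$ and $c(\gamma)>0$. Let $c_+$ be a Casimir function whose set of positive points in $\Gamma(\gamma)$ is obtained from that of $c$ by adding $\delta$. Then the multiplication of $U$ induces an exact sequence
$$0\longrightarrow U_{\gamma-\delta}(c^\delta)\otimes U_\delta(c)\longrightarrow U_\gamma(c_+)\longrightarrow U_\gamma(c)\longrightarrow0.$$
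\end{Prop}
\begin{proof}
Let $J'$ be the left ideal obtained by omitting the term $\ep=\delta$ from the definition of $J(c)$, and let $L=J(c)/J'$. The kernel of $U_\gamma(c_+)\to U_\gamma(c)$ is $L_\gamma$. The module $L$ is generated by $L_\delta=U_\delta(c)$, and $L_\ep=0$ whenever $c(\ep)\le0$ and $\ep\ne\delta$. Hence the multiplication gives an exact sequence of graded $\n$-modules
$$0\longrightarrow L'\longrightarrow N(c^\delta)\otimes U_\delta(c)\longrightarrow L\longrightarrow0,$$
where $\n$ acts on the first tensor factor. Since $L'_\delta=0$, the kernel $L'$ lives in degrees $\ep$ with $c(\ep)>0$.

Fix such an $\ep$. We have $H_2(\n,N(c))_\ep=0$ by Theorem \ref{Thm:vanishing}, and $H_1(\n,U/J')_\ep=(J'/\n J')_\ep=0$. The sequence $0\to L\to U/J'\to N(c)\to0$ then gives $H_1(\n,L)_\ep=0$. As $N(c^\delta)\otimes U_\delta(c)$ is generated in degree $\delta$, it follows that $H_0(\n,L')_\ep=0$. Thus $L'=\n L'$, which forces $L'=0$. Taking the part of degree $\gamma$ gives our assertion.
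\end{proof}

\vskip 2em

\section{Pairs of imaginary roots}\label{Sec:pairs}

\subsection{Reduction to rank two}\label{Sec:reduction}\

\begin{Def}\label{Def:exc}
A {\it negative pair} consists of linearly independent positive roots $\alpha,\beta$ such that $(\alpha|\alpha)$, $(\beta|\beta)$ and $(\alpha|\beta)$ are negative. It is {\it exceptional} if all of the following conditions hold:
\begin{enumerate}
\item $(\alpha|\alpha)=(\beta|\beta)$,
\item $\tau=\beta-\alpha$ is a real root,
\item some root in $\alpha+\Z\tau$ is orthogonal to $\alpha$.
\end{enumerate}
\end{Def}

Under (1) and (2), the reflection in $\tau$ exchanges $\alpha$ and $\beta$. So the definition is symmetric in $\alpha$ and $\beta$.

\begin{Lem}\label{Lem:ratio}
If $\g$ has an exceptional pair, then there are two real simple roots whose norms have ratio $3/2$ or $5$.
\end{Lem}
\begin{proof}
We have $2(\alpha|\tau)=-(\tau|\tau)$. If $\tau'=\alpha-j\tau$ is orthogonal to $\alpha$, then $j>0$ and
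$$(\tau'|\tau')=-j(\tau|\tau')=j(j+\tfrac12)(\tau|\tau)>0.$$
If $\tau'$ is a root, then $2(\tau|\tau')/(\tau'|\tau')=-2/j$ is an integer by (G3). Hence $j$ is $1$ or $2$, and the assertion follows from (G3).
\end{proof}

Let $\alpha,\beta$ be a negative pair which is not exceptional, and put $\sigma=\alpha+\beta$. We are interested only in the subalgebra generated by $\g_\alpha$ and $\g_\beta$. By Proposition \ref{Prop:sublattice}, we may therefore assume that
\begin{equation}\label{Eq:rank2}
\Gamma=\Z\alpha\oplus\Z\beta.
\end{equation}
Call $\gamma\in\Gamma$ {\it antidominant} if $(\gamma|\ep)\le0$ for all $\ep\in\Gamma^+$. If $(\sigma|\alpha_i)>0$, then $b_{ii}>0$. In this case $r_i\alpha,r_i\beta$ is again a nonexceptional negative pair and a basis of $\Gamma$, and its sum has smaller height. By (G3), we may therefore also assume that
\begin{equation}\label{Eq:antidominant}
\sigma\ \text{ is antidominant}.
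\end{equation}
We keep these assumptions until the end of the proof of Theorem \ref{Thm:main}.

\begin{Lem}\label{Lem:cases}
After exchanging $\alpha$ and $\beta$ if necessary, one of the following holds.
\begin{enumerate}
\item[(A)] Both $\alpha$ and $\beta$ are antidominant.
\item[(B)] The root $\alpha$ is antidominant, $\tau=\beta-\alpha$ is a real simple root, and $(\alpha|\alpha)=(\beta|\beta)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $(\beta|\tau)>0$ for a simple root $\tau=x\alpha+y\beta$. Then $\tau$ is real, and $(\alpha|\tau)<0$ by \eqref{Eq:antidominant}. Since all the products of $\alpha$ and $\beta$ are negative, we have $xy<0$. The integers $k=2(\alpha|\tau)/(\tau|\tau)$ and $l=2(\beta|\tau)/(\tau|\tau)$ satisfy $k<0<l$ and $xk+yl=2$. Hence $x=k=-1$ and $y=l=1$. So $\tau=\beta-\alpha$ and $(\sigma|\tau)=0$. If $\alpha$ were not antidominant, then the same argument would make $-\tau$ a simple root as well, which is impossible.
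\end{proof}

\subsection{Signs of Casimir functions}\

Let $\Sigma=\Z_{\ge0}\alpha+\Z_{\ge0}\beta$. Any two nonzero elements of $\Sigma$ have negative product. For $\gamma=k\alpha+l\beta\in\Sigma$, put $|\gamma|=k+l$ and
$$\Sigma(\gamma)=\{\delta\in\Sigma\mid\gamma-\delta\in\Sigma,\ \delta\ne0,\gamma\}\subset\Gamma(\gamma).$$

The first lemma says that a whole root space survives in the quotient \eqref{Eq:Uc}. It is the only place where we use that the pair is not exceptional.

\begin{Lem}\label{Lem:leaf}
Let $\xi\in\{\alpha,\beta\}$ and $0\ne\delta\in\Sigma$. Let $c$ be a Casimir function with $c(\xi+\delta)=0$.
\begin{enumerate}
\item If $c(\xi)=0$, then $\g_\xi\to U_\xi(c)$ is injective.
\item If $c(\delta)=0$, then $\g_\xi\to U_\xi(c^\delta)$ is injective.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $\eta$ be the other member of the pair, and put $a=-(\xi|\xi)$, $b=-(\eta|\eta)$, $n=-(\xi|\eta)$. We claim that
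\begin{equation}\label{Eq:claim}
c(\ep)>0\quad\text{for all }\ep=x\xi+y\eta\in\Gamma(\xi)\text{ with }y<0.
\end{equation}
Since $c(\xi)=0$, there is a number $t$ such that $2c(\ep)=ax(x-1)+2nxy+by^2-ty$. If $\delta=k\xi+l\eta$, then the condition $c(\xi+\delta)=0$ reads
$$ak(k+1)+l\big(2n(k+1)+bl-t\big)=0.$$
Hence $l\ge1$ and $t\ge2n+b$. For $y<0$, we obtain
\begin{equation}\label{Eq:lower}
2c(\ep)\ge(x-1)X-yY,
\end{equation}
where
$$X=ax+ny=-(\xi|\ep),\qquad Y=n(1-x)+b(1-y)=b-(\eta|\xi-\ep).$$

In case (A), we have $X\ge0$ and $Y\ge b>0$. The conditions $X\ge0$ and $y<0$ force $x\ge1$, since $x$ is an integer. So \eqref{Eq:claim} follows from \eqref{Eq:lower}.

In case (B), we have $a=b$ and $n-a=\frac12(\tau|\tau)>0$. Call $x+y=-(\sigma|\ep)/(a+n)$ the {\it level} of $\ep$. It is nonnegative on $\Gamma^+$, so the elements of $\Gamma(\xi)$ have level $0$ or $1$. The elements of $\Gamma^+$ of level $0$ are the nonnegative multiples of $\tau$. Put
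$$X_j=-(\alpha|\alpha-j\tau)=a-j(n-a).$$
If $\alpha-j\tau\in\Gamma^+$, then $\alpha-j'\tau$ is a simple root for some $j'\ge j$. We have $X_{j'}\ge0$ because $\alpha$ is antidominant, and $X_{j'}\ne0$ because the pair is not exceptional. Thus
$$X_j\ge X_{j'}>0\qquad\text{whenever }\alpha-j\tau\in\Gamma^+.$$
Now let $\ep\in\Gamma(\xi)$ have $y=-j<0$. If $\xi=\alpha$, then level $0$ would give $\ep=-j\tau\notin\Gamma^+$. Hence $\ep=\alpha-j\tau$, and the right-hand side of \eqref{Eq:lower} equals $2jX_j>0$. If $\xi=\beta$, then level $1$ would give $\xi-\ep=-j\tau\notin\Gamma^+$. Hence $\ep=j\tau$ and $\xi-\ep=\alpha-(j-1)\tau\in\Gamma^+$, and the right-hand side of \eqref{Eq:lower} equals $2jX_{j-1}>0$. This proves \eqref{Eq:claim}.

No element of $\Gamma(\xi)$ has $y=0$. So every $\ep\in\Gamma(\xi)$ with $c(\ep)\le0$ has $y>0$. Let $\n'$ and $\n''$ be the subalgebras of $\n$ spanned by the degrees with $y\le0$ and $y>0$, respectively. The Poincar\'e-Birkhoff-Witt theorem gives $U=U(\n')\oplus U\n''$. The left ideal $U\n''$ contains each $U_\ep$ with $y>0$, and hence it contains the kernel of $U_\xi\to U_\xi(c)$. Since $\g_\xi\subset\n'$, we obtain (1).

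(2) The Casimir function $c'(\ep)=c(\xi+\delta-\ep)$ vanishes at $\xi$ and at $\xi+\delta$. The antipode of $U$ reverses products and preserves $\g_\xi$. It induces an isomorphism $U_\xi(c^\delta)\simeq U_\xi(c')$, so (2) follows from (1).
\end{proof}

Let $\gamma\in\Sigma$ with $|\gamma|\ge2$. Choose a linear form $s$ on $\Gamma\otimes\R$ with kernel $\R\gamma$. By \eqref{Eq:rank2}, the Casimir functions are exactly the functions
\begin{equation}\label{Eq:pencil}
c_{t,v}(\ep)=\tfrac12(\ep|\gamma-\ep)+t\,s(\ep)+v\,\frac{\hgt\ep}{\hgt\gamma}\qquad(t,v\in\R).
\end{equation}
Note that $c_{t,v}(\gamma)=v$. The second lemma will ensure that, as $t$ increases, all the relevant walls are crossed in the same direction.

\begin{Lem}\label{Lem:side}
Suppose that $c=c_{t,0}$ vanishes at some $\delta\in\Sigma(\gamma)$ with $s(\delta)>0$. Then $c(\ep)<0$ for all $\ep\in\Gamma(\gamma)$ with $s(\ep)\le0$.
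\end{Lem}
\begin{proof}
Since $(\delta|\gamma-\delta)<0$, we have $t>0$. Extend $c$ to $\Gamma\otimes\R$ by \eqref{Eq:pencil}. Then
\begin{equation}\label{Eq:chord}
c(\kappa\gamma)=\tfrac12\kappa(1-\kappa)(\gamma|\gamma)<0\qquad(0<\kappa<1).
\end{equation}
This settles the case $s(\ep)=0$, so let $s(\ep)<0$. If there is no real simple root, then $(\ep|\gamma-\ep)\le0$ and we are done.

Otherwise the form on $\Gamma\otimes\R$ has signature $(1,1)$. So there is a vector $p$ such that
$$2c(z)=(p|p)-(z-p|z-p).$$
The three vectors $-p$, $\delta-p$, $\gamma-p$ all have norm $(p|p)$. If this norm were negative, then two of them would lie on the same branch of the hyperbola $(z|z)=(p|p)$, and their difference would have positive norm. But $\delta$, $\gamma-\delta$ and $\gamma$ have negative norm. Hence $(p|p)\ge0$.

Let $w$ span $\sigma^\perp$. Then $(w|w)>0$, and we may choose the sign of $w$ so that $s(w)>0$. Put $g(\kappa)=(p-\kappa\gamma|w)$. We have
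\begin{equation}\label{Eq:strip}
c(\kappa\gamma+uw)=c(\kappa\gamma)+u\,g(\kappa)-\tfrac12u^2(w|w).
\end{equation}
For $0<\kappa<1$, the vector $p-\kappa\gamma$ has norm $(p|p)-2c(\kappa\gamma)>0$. So it is not a multiple of $\sigma$, and $g(\kappa)\ne0$. The point $\delta$ has the form $\kappa\gamma+uw$ with $0<\kappa<1$ and $u>0$. By \eqref{Eq:chord} and \eqref{Eq:strip}, $g(\kappa)>0$ for this value of $\kappa$. Hence $g\ge0$ on $[0,1]$.

Finally, write $\ep=\kappa\gamma+uw$. Then $u<0$, and $\kappa=(\sigma|\ep)/(\sigma|\gamma)$ lies in $[0,1]$ by \eqref{Eq:antidominant}. Now \eqref{Eq:strip} gives $c(\ep)<0$.
\end{proof}

\vskip 2em

\section{Free Lie algebras and root multiplicities}

\subsection{Freeness}\

We continue with the notation of Section \ref{Sec:pairs}. Let $T$ be the tensor algebra of $\g_\alpha\oplus\g_\beta$, graded by $\Sigma$, and let $\Phi:T\to U$ be the natural algebra homomorphism. Reading tensors from right to left, we see that $T_\gamma$ is a direct sum indexed by the lattice paths from $0$ to $\gamma$ with steps $\alpha$ and $\beta$. For a Casimir function $c$, set
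$$T_\gamma(c)=T_\gamma\Big/\sum_{\delta\in\Sigma(\gamma),\ c(\delta)\le0}T_{\gamma-\delta}\,T_\delta.$$
This is the direct sum over those paths at all of whose inner vertices $c$ is positive. The map $\Phi$ induces
$$\Phi_\gamma(c):T_\gamma(c)\longrightarrow U_\gamma(c).$$

\begin{Lem}\label{Lem:monotone}
Let $c,c'$ be Casimir functions. Suppose that $c'$ is positive at each point of $\Gamma(\gamma)$ where $c$ is positive, and that they are positive at the same points of $\Sigma(\gamma)$. If $\Phi_\gamma(c)$ is injective, then so is $\Phi_\gamma(c')$.
\end{Lem}
\begin{proof}
We have $T_\gamma(c')=T_\gamma(c)$, and $\Phi_\gamma(c)$ factors through $\Phi_\gamma(c')$.
\end{proof}

\begin{Prop}\label{Prop:sweep}
For each $\gamma\in\Sigma$ with $|\gamma|\ge2$, there is a number $v_\gamma>0$ such that $\Phi_\gamma(c)$ is injective for every Casimir function $c$ with $0\le c(\gamma)<v_\gamma$.
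\end{Prop}
\begin{proof}
We use induction on $|\gamma|$ and the notation \eqref{Eq:pencil}. As $s$ may be replaced by $-s$, it is enough to consider $c_{t,v}$ with $t\ge0$. We shall impose finitely many smallness conditions on $v$, none of which depends on $t$.

For $\ep\in\Gamma(\gamma)$ with $s(\ep)>0$, we have $c_{t,v}(\ep)>0$ if and only if $t>t_\ep(v)$, where
$$t_\ep(v)=-\frac1{s(\ep)}\Big(\tfrac12(\ep|\gamma-\ep)+v\,\frac{\hgt\ep}{\hgt\gamma}\Big).$$
Let $\Sigma^+=\{\delta\in\Sigma(\gamma)\mid s(\delta)>0\}$. The function $c_{0,0}$ is negative on $\Sigma(\gamma)$. So if $\Sigma^+$ is empty, then $T_\gamma(c_{t,v})=0$ for all $t\ge0$ and all small $v$. Assume that $\Sigma^+$ is not empty.

\smallskip
{\it Step 1: the starting point.} Let $t_0>0$ be the least of the numbers $t_\delta(0)$ with $\delta\in\Sigma^+$. By Lemma \ref{Lem:side}, $c_{t_0,0}$ is negative at all $\ep\in\Gamma(\gamma)$ with $s(\ep)\le0$. By continuity, we can choose $t_1$ with $0<t_1<t_0$ so that the following statements hold for all small $v\ge0$.
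\begin{enumerate}
\item[(i)] If $0\le t\le t_1$, then $c_{t,v}<0$ on $\Sigma(\gamma)$, and so $T_\gamma(c_{t,v})=0$.
\item[(ii)] If $t\ge t_1$, then the points of $\Gamma(\gamma)$ where $c_{t,v}>0$ are exactly those with $s(\ep)>0$ and $t_\ep(v)<t$.
\end{enumerate}
For $t>t_1$, the set in (ii) for $(t,0)$ coincides with the set for $(t',v')$, if $t'$ is slightly smaller than $t$ and $v'>0$ is then taken small enough. Hence it suffices to treat $v>0$.

\smallskip
{\it Step 2: separating the walls.} Let $\delta\in\Sigma^+$, and suppose that $t_\ep=t_\delta$ as affine functions of $v$. Comparing the slopes, we find that $\ep=\kappa\delta$ for some $\kappa>0$. Comparing the constant terms, we find that $(\kappa-1)(\delta|\delta)=0$, so $\ep=\delta$. Therefore, for all small $v>0$,
$$t_\ep(v)\ne t_\delta(v)\qquad\text{whenever }\delta\in\Sigma^+\text{ and }\ep\ne\delta.$$

\smallskip
{\it Step 3: the two factors on a wall.} Let $\delta\in\Sigma^+$ and $c=c_{t_\delta(v),v}$, so that $c(\delta)=0$ and $c^\delta(\gamma-\delta)=v$. We claim that $\Phi_\delta(c)$ and $\Phi_{\gamma-\delta}(c^\delta)$ are injective for all small $v\ge0$.

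If $|\delta|\ge2$, then the first map is injective by the induction hypothesis. If $|\gamma-\delta|\ge2$, then so is the second, as soon as $v<v_{\gamma-\delta}$. If $|\delta|=1$ (resp.\ $|\gamma-\delta|=1$), then the map in question is injective for $v=0$ by Lemma \ref{Lem:leaf} (1) (resp.\ (2)). The function $c$ depends continuously on $v$, and $\Sigma(\alpha)=\Sigma(\beta)=\emptyset$. So the map remains injective for small $v$ by Lemma \ref{Lem:monotone}.

\smallskip
{\it Step 4: crossing the walls.} Fix a small $v>0$, and let $t$ increase from $t_1$. At the start, $\Phi_\gamma(c_{t,v})$ is injective by (i). By (ii), the map changes only when $t$ passes one of the finitely many values $t_\ep(v)$. If this value does not come from $\Sigma^+$, then injectivity is preserved by Lemma \ref{Lem:monotone}.

Suppose that the value is $t_\delta(v)$ with $\delta\in\Sigma^+$. Let $c=c_{t_\delta(v),v}$, and let $c_+=c_{t,v}$ for a slightly larger $t$. By Step 2, $\delta$ is the only new positive point. Since $c(\gamma)=v>0$, Proposition \ref{Prop:wall} applies. We get a commutative diagram
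$$\begin{array}{ccccccccc}
0&\to&T_{\gamma-\delta}(c^\delta)\otimes T_\delta(c)&\to&T_\gamma(c_+)&\to&T_\gamma(c)&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow&&\\[2pt]
0&\to&U_{\gamma-\delta}(c^\delta)\otimes U_\delta(c)&\to&U_\gamma(c_+)&\to&U_\gamma(c)&\to&0
\end{array}$$
with exact rows. Here the upper row separates the paths through $\delta$ from the others. The left vertical map is injective by Step 3, and the right one is already known to be injective. Hence $\Phi_\gamma(c_+)$ is injective.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{Thm:main}
Let $\g$ be a $\Gamma$-graded generalized Kac-Moody algebra, and let $\alpha,\beta$ be a negative pair which is not exceptional. Then the natural homomorphism from the free Lie algebra on the vector space $\g_\alpha\oplus\g_\beta$ to $\g$ is injective.
\end{Thm}
\begin{proof}
We make the reductions of Section \ref{Sec:reduction}. The free Lie algebra is contained in $T$, so it is enough to show that $\Phi$ is injective. Suppose that $0\ne u\in T_{k\alpha+l\beta}$ and $\Phi(u)=0$. Choose nonzero vectors $z\in\g_\alpha$ and $z'\in\g_\beta$, and an integer $N>kl$. Put
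$$u'=(z')^N\,u\,z^N\in T_\gamma,\qquad\gamma=(k+N)\alpha+(l+N)\beta.$$
Then $u'\ne0$ and $\Phi(u')=0$.

Take $s(x\alpha+y\beta)=(l+N)x-(k+N)y$. An inner vertex of a path occurring in $u'$ satisfies $y=0$, or $x=k+N$, or both $x\ge N$ and $y\le l$. In each case $s$ is positive there. So for large $t$, the function $c_{t,0}$ is positive at all these vertices, and $u'$ has nonzero image in $T_\gamma(c_{t,0})$. This contradicts Proposition \ref{Prop:sweep}.
\end{proof}

\subsection{Root multiplicities and Kac polynomials}\

Combining Theorem \ref{Thm:main} with Witt's dimension formula, we obtain the following corollary. Here $\mu$ is the M\"obius function.

\begin{Cor}\label{Cor:mult}
Let $\alpha,\beta$ be a negative pair which is not exceptional.
\begin{enumerate}
\item The bracket $\g_\alpha\otimes\g_\beta\to\g_{\alpha+\beta}$ is injective, and $m(\alpha+\beta)\ge m(\alpha)m(\beta)$.
\item For all $k,l\ge1$, we have
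$$m(k\alpha+l\beta)\ge\frac1{k+l}\sum_{j\mid\gcd(k,l)}\mu(j)\binom{(k+l)/j}{k/j}\,m(\alpha)^{k/j}\,m(\beta)^{l/j}.$$
\end{enumerate}
\end{Cor}

These bounds are equalities when all the simple roots have degree $\alpha$ or $\beta$. So they are best possible for $\Gamma$-graded algebras.

Now consider a finite quiver, possibly with loops. Let $\Gamma$ be the lattice spanned by its dimension vectors, with the symmetrized Euler form. The {\it Kac polynomial} $A_\gamma(q)$ counts the isomorphism classes of absolutely indecomposable representations of dimension $\gamma$ over $\mathbb{F}_q$. By \cite{BS19} and \cite[\S\S1.2--1.3]{DHS23}, there is a $\Gamma$-graded generalized Kac-Moody algebra with a further $\Z$-grading, such that $\g_\gamma$ has graded dimension $A_\gamma(q)$ for every nonzero dimension vector $\gamma$. All its real simple roots have norm $2$.

\begin{Cor}\label{Cor:Kac}
Let $\alpha,\beta$ be linearly independent dimension vectors of a finite quiver such that $(\alpha|\alpha)$, $(\beta|\beta)$ and $(\alpha|\beta)$ are negative. Then
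$$A_{\alpha+\beta}(q)-A_\alpha(q)A_\beta(q)\in\Z_{\ge0}[q].$$
\end{Cor}
\begin{proof}
We may assume that $\alpha$ and $\beta$ are roots. They form a negative pair, which is not exceptional by Lemma \ref{Lem:ratio}. The injection in Corollary \ref{Cor:mult} (1) preserves the $\Z$-grading.
\end{proof}

We end by showing that the restrictions on $\alpha$ and $\beta$ cannot be removed.

\begin{Exa}\label{Exa:sharp}\
\begin{enumerate}
\item {\it Proportional roots.} Take three simple roots, all of the same degree $\alpha$ of negative norm. Then $\n$ is free on three generators, and $m(3\alpha)=8<9=m(\alpha)m(2\alpha)$.

\item {\it Isotropic roots.} In $E_{10}$, let $\alpha$ be the primitive positive null root of $E_9$, and let $\beta$ be a root of norm $-2$ with $(\alpha|\beta)=-1$. By \cite{KMW88}, we have $m(\alpha+\beta)=192<8\cdot44=m(\alpha)m(\beta)$.

\item {\it Exceptional pairs.} Let $\Gamma=\Z\tau\oplus\Z\tau'$, with $(\tau|\tau)=4$, $(\tau'|\tau')=6$ and $(\tau|\tau')=-6$. Take two real simple roots $\tau,\tau'$, and $r$ simple roots of degree $\alpha=\tau+\tau'$, with generators $e_1,\dots,e_r$. Then $(\alpha|\tau')=0$, and $\alpha$ and $\beta=\alpha+\tau$ form an exceptional pair.

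Let $V$ be the sum of the root spaces in which $\tau'$ has coefficient $1$. As a module over the copy of $\mathfrak{sl}_2$ attached to $\tau$, it is the sum of one irreducible module of dimension $4$ and $r$ irreducible modules of dimension $2$. Hence $m(\alpha)=m(\beta)=r+1$. The space $\g_{\alpha+\beta}$ is the image under the bracket of the zero weight space of $\bigwedge^2V$, which has dimension $(r+1)^2+1$. The kernel of the bracket contains the $r$ lowest weight vectors $e_{\tau'}\wedge e_k$ of weight $-4$. Therefore
$$m(\alpha+\beta)\le(r+1)^2+1-r,$$
which is smaller than $m(\alpha)m(\beta)$ when $r\ge2$.
\end{enumerate}
\end{Exa}

\vskip 2em

\end{document}
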